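\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Explosion in the frog model]{Explosion and passage times in the heavy-tailed frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

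\begin{abstract}
We study the continuous-time frog model on $\Z^d$ with an independent and identically distributed (i.i.d.) number $\eta$ of sleeping particles per site. If $\eta$ is very heavy-tailed, the process explodes: it reaches infinitely many sites in finite time. Sufficient conditions for explosion and for non-explosion were known, but they did not match. We locate the transition in every dimension. It lies at the tail $\Pv(\log\eta>s)\sim a(\log s/s)^d$ and is sharp in the constant $a$. The critical constant is the percolation threshold of a scale-invariant directed Boolean model, and it equals $1$ when $d=1$. Above it, the whole lattice is reached by the explosion time. On $\Z$ we also determine the growth rate below the threshold. In particular, for $a<1$ the time needed to reach site $n$ is $n^{1-\sqrt a+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}
A rumour that reaches a railway station is passed on much faster than one that reaches a farmhouse. The same is true for an infection, or for a fire that meets a fuel depot. If the crowded places are rare but very large, then they determine how fast the process spreads. This raises the question how large they must be before the speed of the process is no longer limited at all.

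The \emph{frog model} is a standard model for spreading by moving carriers. Each site of $\Z^d$ holds a number of sleeping particles, and those at the origin are woken at time $0$. Awake particles perform independent random walks and wake every particle that they meet. With one particle per site the visited set grows linearly and has a limit shape. This was proved by Alves, Machado and Popov \cite{AMP} in discrete time and by Ram\'irez and Sidoravicius \cite{RS} in continuous time. See \cite{AMPR} for random initial configurations and \cite{CKN} for recent work on the passage times.

In continuous time there is no speed limit, since the fastest of many particles can be very fast. Let the numbers of particles be i.i.d.\ copies of $\eta$. Bezborodov, Di Persio and Krueger \cite{BDKr} discovered that for some laws of $\eta$ the process \emph{explodes}, that is, it visits infinitely many sites in finite time. Bezborodov and Krueger \cite{BK} gave conditions for linear and for superlinear spread. The closest work to ours is that of Bezborodov, Di Persio and Kuchling \cite{BDKu}. For $d=1$ they gave one set of sufficient conditions for explosion and another for non-explosion. For instance, there is no explosion if $\eta=\e^{X\log X}$ with $\Ev[X]<\infty$, and there is explosion if $\Pv(\log\eta\ge s)=s^{-b}$ with $b<1$. Their two sets of conditions do not match. To our knowledge, the location of the transition has remained open in every dimension, and so has the rate of growth in the superlinear regime.

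For first-passage percolation on scale-free networks the corresponding questions are well understood. Amini, Devroye, Griffiths and Olver \cite{ADGO} characterised explosion for heavy-tailed branching processes. Adriaans and Komj\'athy \cite{AK} found the first order of weighted distances in the non-explosive configuration model. Their method, which builds on \cite{BHK}, is \emph{degree-dependent percolation}. One keeps only the edges that are faster than a threshold depending on the degrees, checks that the remaining graph has the same power law, and climbs through layers of doubly exponentially growing degree.

In this paper we carry this idea over to the frog model, with the distance that a site can cover in the role of its degree. We determine the explosion threshold in all dimensions, including its constant, and the first order of the logarithmic speed-up on $\Z$ below it.

\emph{Structure.} Section \ref{s:model} contains the model, the results and some open problems. In Section \ref{s:couple} we couple the particles of a single site to a Boolean model. In Section \ref{s:perc} we study percolation in that model. In Section \ref{s:proof} we prove the main theorem and then treat the growth rate on $\Z$.

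\emph{Notation.} We write $|x|$ for the $\ell^1$-norm, $B(x,r)$ for the closed $\ell^1$-ball in $\R^d$, and $\Lambda_r:=[-r,r]^d$. The \emph{cell} of $x\in\Z^d$ is $x+[-\frac12,\frac12)^d$, and $[z]$ is the site whose cell contains $z\in\R^d$. The constants $c,C\in(0,\infty)$ may change from line to line and depend on parameters that have been fixed. We write $f\asymp g$ if $cg\le f\le Cg$. By Harris' inequality we mean that decreasing events are positively correlated, for independent variables and for Poisson processes \cite{LP}.

\section{Model \& Results}\label{s:model}
\subsection{The model}
Let $\eta$ take values in $\{0,1,2,\dots\}$, with $\Pv(\eta\ge1)>0$. Each $x\in\Z^d$ holds $\eta(x)$ particles, where the $\eta(x)$ are i.i.d.\ copies of $\eta$. Each particle carries an independent simple random walk with jump rate $1$. We call $\eta(x)$ together with these walks the \emph{mark} of $x$. To get the process started, we condition on $\eta(0)\ge1$.

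\begin{definition}[Passage time, explosion]\normalfont
Let $\sigma(x,y)$ be the first time at which one of the walks started at $x$ hits $y$. We set $\sigma(x,x):=0$, and $\sigma(x,y):=\infty$ if $y$ is never hit. The \emph{passage time} to $y$ is
\[
T(y):=\inf\Big\{\sum_{i=1}^k\sigma(x_{i-1},x_i):\ k\ge1,\ x_0=0,\ x_k=y\Big\}.
\]
The \emph{explosion time} is $T_\infty:=\inf\{t:\ T(y)\le t\text{ for infinitely many }y\}$. The process \emph{explodes} if $T_\infty<\infty$.
\end{definition}

Thus $T(y)$ is the time at which $y$ is first visited by an awake particle. We measure the tail of $\eta$ by
\[
a_-:=\liminf_{s\to\infty}\Big(\frac{s}{\log s}\Big)^d\Pv(\log\eta>s),\qquad
a_+:=\limsup_{s\to\infty}\Big(\frac{s}{\log s}\Big)^d\Pv(\log\eta>s).
\]
The critical value of these constants comes from the following model.

\begin{definition}[Directed Boolean model]\normalfont
Let $\Pi_a$ be a Poisson process on $\R^d\times[1,\infty)$ with intensity $a\,\mathrm dz\,\nu(\mathrm dr)$, where $\nu([r,\infty))=r^{-d}$. A point $(z,r)$ has \emph{centre} $z$, \emph{radius} $r$ and \emph{ball} $B(z,r)$. A \emph{chain} is a sequence of distinct points in which each centre lies in the ball of the preceding point. It \emph{starts in} $S$ if its first centre is in $S$. We set
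\[
a_c=a_c(d):=\inf\{a>0:\ \Pi_a\text{ contains an infinite chain almost surely}\}.
\]
\end{definition}

By ergodicity an infinite chain exists with probability $0$ or $1$. The model is scale-invariant: for $s\ge1$, the points of $\Pi_a$ with radius at least $s$, divided by $s$, form a copy of $\Pi_a$.

Our main result is the following.

\begin{theorem}[Explosion threshold]\label{thm:main}
For every $d\ge1$ we have $0<a_c(d)<\infty$, and $a_c(1)=1$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $a_+<a_c(d)$, then almost surely $T_\infty=\infty$.
\item[(ii)] If $a_->a_c(d)$, then almost surely $T_\infty<\infty$ and $\sup_{y\in\Z^d}T(y)=T_\infty$.
\end{enumerate}
\end{theorem}

In case (ii), only finitely many sites are visited at each time before $T_\infty$, while all sites are visited by time $T_\infty$. On the line we can also describe the approach to the threshold.

\begin{theorem}[Passage times on $\Z$]\label{thm:line}
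Let $d=1$ and $\Pv(\log\eta>s)\sim a(\log s)^\beta/s$ as $s\to\infty$. Suppose that either $\beta\in(-1,1)$ and $a>0$, or $\beta=1$ and $a\in(0,1)$. Let
\begin{equation}\label{eq:w}
w(n):=\Big(\frac{2a}{1+\beta}\Big)^{1/2}(\log n)^{(1+\beta)/2}.
\end{equation}
Then $T(n)=n\exp\{-(1+o(1))w(n)\}$ almost surely as $n\to\infty$.
\end{theorem}

For $\beta=1$ this reads $T(n)=n^{1-\sqrt a+o(1)}$. So the front is at distance $t^{1/(1-\sqrt a)+o(1)}$ at time $t$, and every growth exponent in $(1,\infty)$ occurs.

\begin{remark}[Moment conditions]\normalfont
If $\Ev[(\log\eta/\log\log\eta)^d;\,\eta\ge16]<\infty$, then $a_+=0$ and there is no explosion. This condition is not necessary, since it fails whenever $0<a_-\le a_+<a_c$. On the other side, explosion can occur when all moments of $\log^+\eta$ of order less than $d$ are finite.
\end{remark}

\subsection{Discussion and open problems}
\emph{Relation to scale-free random graphs.} A site with about $\e^{r\log r}$ particles covers the $\ell^1$-ball of radius $r$ in a time of order one. With $\e^{(1+\ve)r\log r}$ particles the time drops to about $r^{-\ve}$. So we can impose a time limit that is polynomially small in $r$, and this changes the tail of the radius only by a factor close to one. This is the analogue of the invariance of the power law under degree-dependent percolation in \cite{AK}. The difference is that at the tail $r^{-d}$ every scale contains a bounded number of useful sites. Geometry then matters, and the outcome depends on the constant in the tail.

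\emph{Relation to Boolean models.} The comparison of the frog model on $\Z$ with a one-sided Boolean model comes from \cite{BK,BDKu}. On the line our directed model is a covering problem of Mandelbrot and Shepp \cite{Man,She}. Its lattice versions are the firework process \cite{JMZ} and disk percolation \cite{LR}. For $d\ge2$ we adapt the block constructions of Grimmett and Marstrand \cite{GM} and of Bezuidenhout and Grimmett \cite{BG}. The proof that $a_c>0$ uses a renormalisation inequality of the type introduced by Gou\'er\'e \cite{Gou}.

Theorem \ref{thm:main} says nothing when $a_-\le a_c\le a_+$, and we have no formula for $a_c(d)$ when $d\ge2$.

\begin{problem}[Critical tail]
Decide whether the process explodes when $\Pv(\log\eta>s)=a_c(\log s/s)^d$ for all large $s$.
\end{problem}

\begin{problem}[Growth exponent]
Let $d\ge2$ and $0<a_-=a_+<a_c$. Show that $\log T(y)/\log|y|$ converges as $|y|\to\infty$, and identify the limit.
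\end{problem}

\subsection{Overview of the proof}
\subsubsection{Lower bound}
An exploding process contains an infinite sequence of sites whose steps are eventually all shorter than any given time $t$. For small $t$, the ranges of the sites within time $t$ are dominated by the balls of $\Pi_a$, for any $a>a_+$. This is impossible if $\Pi_a$ has no infinite chain.

On $\Z$ we call a step of length $r$ fast if it takes less than about $r\e^{-w(r)}$. Steps of this kind cover a given edge from a distance in $[r,r+\mathrm dr]$ with probability about $w'(r)\,\mathrm dr$. About $n\e^{-w(n)}$ edges up to $n$ are therefore not covered. An energy estimate shows that crossing all of them takes about that much time.

\subsubsection{Upper bound}
We let a ball of radius $r$ be used only if it is covered within time $r^{-\ve}$. These balls still dominate $\Pi_a$ for some $a>a_c$. The main step is to show that, with high probability, a chain of at most $n^{4d}$ balls leads from $\Lambda_n$ to a ball containing $\Lambda_{n^2}$. By scale invariance we may ask that all radii are at least $s$. Such a chain takes time at most $n^{4d}s^{-\ve}$. We then climb through layers in which $n$ and $s$ grow doubly exponentially, with $s$ a high power of $n$. The times and the error probabilities are both summable.

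\section{Exploration around one site}\label{s:couple}
In this section the marks are not conditioned. For a single walk, integers $r\ge1$ and sites $y\ne0$,
\begin{align}
\Pv(\text{at least $r$ jumps by time }t)&\le t^r/r!\le(\e t/r)^r,\label{eq:rw-up}\\
\Pv(y\text{ is hit by time }t)&\ge\e^{-t}\big(t/(2d|y|)\big)^{|y|}.\label{eq:rw-low}
\end{align}
For \eqref{eq:rw-low}, let the walk make exactly $|y|$ jumps, along a fixed shortest path.

The \emph{outer range} of $x$ is $Z_t(x):=\max\{|y-x|:\sigma(x,y)\le t\}$. The \emph{inner range} $Y_\ve(x)$ is the largest integer $r\ge1$ such that $\sigma(x,y)\le r^{-\ve}$ for all sites $y$ with $|y-x|\le r$. It is $0$ if there is no such $r$. Both ranges are finite functions of the mark of $x$.

\begin{lemma}[Tails of the ranges]\label{lem:tails}
For every $\ve>0$,
\[
\limsup_{r\to\infty}r^d\,\Pv(Z_1(0)\ge r)\le a_+,\qquad
\liminf_{r\to\infty}r^d\,\Pv(Y_\ve(0)\ge r)\ge(1+2\ve)^{-d}a_-.
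\]
\end{lemma}
\begin{proof}
If $s=br\log r$ with $b>0$ fixed, then $s/\log s\sim br$. For $b<1$, \eqref{eq:rw-up} and a union bound give
\[
\Pv(Z_1(0)\ge r)\le\Pv(\log\eta>br\log r)+r^{br}(\e/r)^r.
\]
The last term is $o(r^{-d})$. Letting $b\uparrow1$ gives the first bound.

Now suppose that $\log\eta(0)>(1+2\ve)r\log r$. By \eqref{eq:rw-low}, a given walk hits a given $y$ with $0<|y|\le r$ by time $r^{-\ve}$ with probability at least $\e^{-1}(2dr^{1+\ve})^{-r}$. For large $r$, the product of this number and $\eta(0)$ exceeds $\e^r$. So all these sites are hit in time, except with probability at most $(2r+1)^d\exp\{-\e^r\}$. The second bound follows.
\end{proof}

Let $M(x)$ be the largest radius of a point of $\Pi_a$ centred in the cell of $x$, and $0$ if there is none. These variables are i.i.d., with $\Pv(M(x)\ge r)=1-\exp\{-ar^{-d}\}$ for $r\ge1$.

\begin{lemma}[Coupling to the Boolean model]\label{lem:couple}
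The marks and $\Pi_a$ can be coupled, independently over the cells, in the following ways.
\begin{enumerate}
\item[(i)] If $a>a_+$, there is $t>0$ such that $M(x)\ge Z_t(x)+d$ whenever $Z_t(x)\ge1$.
\item[(ii)] If $a<a_-$, there are $\ve>0$ and $s_0\ge1$ such that every $(z,r)\in\Pi_a$ with $r\ge s_0$ satisfies
\begin{equation}\label{eq:fast}
\sigma([z],[z'])\le r^{-\ve}\qquad\text{for all }z'\in B(z,r).
\end{equation}
\end{enumerate}
In (ii) we may also assume that $\sum_j\Pv(Y_\ve(0)\ge Kj^{1/d})=\infty$ for every $K$.
\end{lemma}
\begin{proof}
For (i) it suffices that $\Pv(Z_t(0)\ge r)\le\Pv(M(0)\ge r+d)$ for all integers $r\ge1$. By Lemma \ref{lem:tails} this holds for all $t\le1$ and all $r$ above some $r_0$. Since $\Pv(Z_t(0)\ge1)\to0$ as $t\downarrow0$, it holds for $r\le r_0$ too when $t$ is small.

For (ii) choose $\ve$ with $(1+2\ve)^{-d}a_->a$. By Lemma \ref{lem:tails}, $\Pv(M(0)\ge r)\le\Pv(Y_\ve(0)\ge r+d)$ for all real $r$ above some $s_0$. So we can arrange that $Y_\ve(x)\ge M(x)+d$ whenever $M(x)\ge s_0$. As $|[z]-[z']|\le|z-z'|+d$, this gives \eqref{eq:fast}. The terms of the series are at least $c/j$.
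\end{proof}

\section{Range-dependent percolation}\label{s:perc}
This section concerns only $\Pi_a$. A bounded set contains finitely many centres, so an infinite chain leaves every bounded set.

\begin{lemma}[The critical intensity]\label{lem:ac}
We have $a_c(1)=1$, and $0<a_c(d)<\infty$ for $d\ge2$.
\end{lemma}
\begin{proof}
Let $d=1$. For an integer $u\ge0$, let $A_u$ be the event that some point $(z,r)$ has $z\in[0,u]$ and $z+r\ge u+1$. Then
\begin{equation}\label{eq:Au}
\Pv(A_u^c)=\exp\Big\{-a\int_0^u\frac{\mathrm dv}{1+v}\Big\}=(u+1)^{-a}.
\end{equation}
For $a>1$, almost surely $A_u$ holds for all $u$ above some $u_0$. Then the chains starting in $[0,u_0]$ reach infinitely many points, and K\H onig's lemma gives an infinite chain.

For $a<1$, call an integer $u\in[n,2n]$ \emph{blocked} if no point has $z\in[-2n,u]$ and $z+r>u$. This has probability $\e^{-a}(u+2n)^{-a}$. Two integers $u<u'$ are both blocked with probability at most $Cn^{-a}(u'-u)^{-a}$. By the second moment method, some $u$ is blocked with probability at least $c$, uniformly in $n$. By Harris' inequality, this event and its mirror image both occur with probability at least $c^2$. Then no infinite chain starts in $[-n,n]$. Letting $n\to\infty$, an infinite chain exists with probability less than one, hence with probability zero.

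Let $d\ge2$. Tile $\R^d$ by cubes of side $1/(2d)$. Centres in adjacent cubes are within distance $1$ of each other. For large $a$ the cubes that contain a centre percolate, so $a_c<\infty$.

Let $f(R)$ be the probability that there is a chain that starts in $\Lambda_R$, has all centres in $\Lambda_{2R}$, and whose last ball is not contained in $\Lambda_{2R}$. Consider such a chain at scale $10R$, with $R\ge1$. Except with probability $40^da$, all points centred in $\Lambda_{20R}$ have radius less than $R$. The chain then has a centre in $z+\Lambda_R$ and a centre in $z'+\Lambda_R$, for some $z,z'\in R\Z^d$ with $\|z\|_\infty=11R$ and $\|z'\|_\infty=17R$. So the event at scale $R$ occurs around both $z$ and $z'$. These two events depend on disjoint boxes, whence
\[
f(10R)\le C_df(R)^2+40^da.
\]
Since $f(1)\le4^da$, induction gives $f(10^k)\le2\cdot40^da<1$ for all $k$, if $a$ is small. An infinite chain starts in $\Lambda_R$ with probability at most $f(R)$. Hence $a_c>0$.
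\end{proof}

Next we turn the existence of an infinite chain into a statement about a finite box. Let $F_N:=[N,2N]\times[0,2N]^{d-1}$.

\begin{lemma}[Finite-size criterion]\label{lem:finite}
Let $a>a_c$ and $\delta>0$. There are $1\le\rho<N$ such that, with probability at least $1-\delta$, there is a chain that starts in $B(0,\rho)$, has all centres in $\Lambda_{2N}$, and ends in a point with centre in $F_N$ and radius at least $\rho$.
\end{lemma}
\begin{proof}
Let $\delta'>0$. Choose $\rho\ge1$ such that the event $A$ that an infinite chain starts in $B(0,\rho)$ has probability at least $1-\delta'$. For integers $N>\rho$, let $\cF_N$ be generated by the points centred in $\Lambda_N$. Let $W_N$ be the union of the balls of all chains that start in $B(0,\rho)$ and have all centres in $\Lambda_N$.

If no centre lies in $W_N\setminus\Lambda_N$, then $A$ fails. Thus
\[
\Pv(A^c\mid\cF_N)\ge\exp\{-a\,\vol(W_N\setminus\Lambda_N)\}.
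\]
By L\'evy's zero-one law, $\vol(W_N\setminus\Lambda_N)\to\infty$ almost surely on $A$.

Let $V_N$ be the volume of $W_N\cap(\Lambda_{2N}\setminus\Lambda_N)$. If a ball $B(z,r)$ with $z\in\Lambda_N$ leaves $\Lambda_{2N}$, say $z_1+r>2N$, then it contains the ball of radius $N/2$ around $(3N/2,z_2,\dots,z_d)$. So $V_N\ge\min\{\vol(W_N\setminus\Lambda_N),cN^d\}$, and $V_N\to\infty$ on $A$.

Given $\cF_N$, a point of radius at least $\rho$ is centred in $W_N\cap(\Lambda_{2N}\setminus\Lambda_N)$ with probability $1-\exp\{-a\rho^{-d}V_N\}$. For large $N$, the required chain therefore exists with probability at least $1-2\delta'$, if $F_N$ is replaced by $\Lambda_{2N}\setminus\Lambda_N$. This shell is covered by the $d2^d$ images of $F_N$ under the symmetries of the cube. By symmetry and Harris' inequality, the probability of failure for $F_N$ is at most $(2\delta')^{1/(d2^d)}$. Now take $\delta'$ small.
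\end{proof}

We use the following theorem of Deuschel and Pisztora \cite{DP}. Let $d\ge2$ and $\theta>0$. There are $q<1$ and $c>0$ such that the following holds in Bernoulli site percolation with parameter $q$, for all large $L$. With probability at least $1-\exp\{-cL^{d-1}\}$, the box $\Lambda_L\cap\Z^d$ contains a connected set of open sites that comprises at least a fraction $1-\theta$ of the box.

For real $n\ge1$, call a chain \emph{admissible} if it starts in $\Lambda_n$ and has all centres in $\Lambda_{n^3}$. Let $\cR$ be the union of $\Lambda_n$ and the balls of all admissible chains. Every point centred in $\cR\cap\Lambda_{n^3}$ is the last point of an admissible chain. Put
\[
\Phi:=\int_{\cR\cap\Lambda_{n^3}}(|z|+dn^2)^{-d}\,\mathrm dz.
\]

\begin{lemma}[The reachable set is thick]\label{lem:thick}
Let $a>a_c$. There is $c>0$ such that $\Pv(\Phi\ge c\log n)\ge1-n^{-c}$ for all large $n$.
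\end{lemma}
\begin{proof}
If $d=1$, then $a>1$. By \eqref{eq:Au}, with probability at least $1-Cn^{1-a}$ the events $A_u$ hold for all $u\ge\lfloor n\rfloor$. Then $\cR\supset[0,n^3-1]$, and so $\Phi\ge\log n$.

Let $d\ge2$. Put $m:=6\cdot7^d$, and choose $a'\in(a_c,a)$ so close to $a$ that $b:=(a-a')/m\le a'$. Write $\Pi_a$ as the union of independent processes $\Pi^0,\Pi^1,\dots,\Pi^m$, where $\Pi^0$ is a copy of $\Pi_{a'}$ and the others are copies of $\Pi_b$. Take $q$ from the theorem of Deuschel and Pisztora with $\theta=4^{-d}$. Choose $\delta$ with $6\delta^{b/a'}\le1-q$, and take $\rho,N$ from Lemma \ref{lem:finite} for $a'$ and $\delta$.

\emph{One step.} We explore the processes in steps. Let $E$ be the set of locations at which $\Pi^0$ has been inspected so far. Initially $E$ is empty, and we maintain $E\subset\cR$. A \emph{seed} is a location $z$ for which we know that $B(z,\rho)\subset\cR$.

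A step starts from a seed $z$ and aims at an image $F$ of $F_N$ under a symmetry of the cube. Its \emph{box} is $D:=z+\Lambda_{2N}$, which will always lie in $\Lambda_{n^3}$. Put $S:=D\cap(E\cup B(z,\rho))$, and choose $i\ge1$ such that $\Pi^i$ has not been inspected anywhere in $D$. We check below that such an $i$ exists.

Reveal the points of $\Pi^i$ centred in $S$. Then repeatedly reveal the points of $\Pi^0$ whose centre lies in $D\setminus S$ and in a ball revealed during this step. Stop when no new point appears. Every revealed point ends an admissible chain, so $E\subset\cR$ remains true. Call a point a \emph{target} if it has centre in $z+F$ and radius at least $\rho$. The step \emph{succeeds} if it reveals a target. The centre of one such target is then the next seed.

We claim that, given the past, the step fails with probability at most $\delta^{b/a'}$. The restriction $\xi$ of $\Pi^0$ to centres in $D\setminus S$ has not been inspected, so it is still a Poisson process. Consider the pairs $(z',r)$ with $z'\in S$ that are targets, or that begin a chain which continues in $\xi$ and ends in a target. Let $\mu=\mu(\xi)$ be the $\mathrm dz\otimes\nu$-measure of this set of pairs. The step fails with probability $\Ev[\e^{-b\mu}]$.

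For comparison, add to $\xi$ an independent copy of $\Pi_{a'}$ on $S$. The result is a copy of $\Pi_{a'}$ on $D$. With probability at least $1-\delta$ it contains a chain from $B(z,\rho)\subset S$ to a target. The last point of this chain that is centred in $S$ is one of the pairs above. Hence $\Ev[\e^{-a'\mu}]\le\delta$. Jensen's inequality gives $\Ev[\e^{-b\mu}]\le\delta^{b/a'}$, as claimed.

\emph{Blocks.} Let $L_0:=\lfloor n/(7N)\rfloor$, $L_j:=2^jL_0$, $Q_j:=\Lambda_{L_j}\cap\Z^d$ and $k:=\lfloor2\log_2n\rfloor$. Each \emph{occupied} site $v\in Q_k$ will have a seed in $6Nv+\Lambda_{2N}$. Initially the sites $v\in Q_0$ are occupied, with seeds $6Nv$. As long as possible, we pick an untested site $v'\in Q_k\setminus Q_0$ with an occupied neighbour $v$, and test it as follows.

Say $v'=v+e_1$, and use coordinates centred at $6Nv'$. The seed $z$ of $v$ has $z_1\in[-8N,-4N]$ and $|z_l|\le2N$ for $l\ge2$. We make steps that increase $z_1$ by an amount in $[N,2N]$. We choose the signs of the other coordinates of $F$ opposite to those of the current seed, so that $|z_l|\le2N$ is preserved. We stop when a step fails or when $z_1\ge-2N$. In the second case the seed lies in $6Nv'+\Lambda_{2N}$, and $v'$ becomes occupied.

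A test has at most six steps, so it succeeds with conditional probability at least $q$. Its boxes lie in $6Nv'+\Lambda_{10N}$, which is contained in $\Lambda_{n^3}$ for large $n$. They can only meet boxes from tests of sites within $\ell^\infty$-distance $3$ of $v'$. So the box of a step meets at most $m-1$ earlier boxes, and an index $i$ is always available.

\emph{Conclusion.} Each site is tested at most once. By the usual sequential coupling, there is a Bernoulli site percolation with parameter $q$ such that every site joined to $Q_0$ by an open path in $Q_k$ is occupied. With probability at least $1-C\e^{-cn}$, each $Q_j$ with $j\le k$ contains an open connected set $C_j$ with $|C_j|\ge(1-4^{-d})|Q_j|$. Since $|Q_{j+1}|\le2^d|Q_j|$, consecutive sets $C_j$ intersect. So all their sites are occupied.

Moreover $|C_j\setminus Q_{j-1}|\ge|Q_j|/3$. The unit balls around the seeds of different sites are disjoint and lie in $\cR\cap\Lambda_{n^3}$. Therefore the sites of $C_j\setminus Q_{j-1}$ contribute at least a constant to $\Phi$ whenever $L_j\ge n^2$. There are at least $\log_2n-C$ such $j\le k$.
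\end{proof}

\begin{proposition}[From one layer to the next]\label{prop:layer}
Let $a>a_c$. There is $c>0$ such that the following holds for all large $n$ and all $s\ge1$. With probability at least $1-n^{-c}$, the process $\Pi_a$ contains a chain of at most $n^{4d}$ points, all of radius at least $s$, that starts in $\Lambda_{sn}$ and whose last ball contains $\Lambda_{sn^2}$.
\end{proposition}
\begin{proof}
By scale invariance we may take $s=1$. Choose $a'\in(a_c,a)$ and split $\Pi_a$ into independent copies of $\Pi_{a'}$ and $\Pi_{a-a'}$. Define $\cR$ and $\Phi$ from the first copy. Given this copy, the second one has a point $(z,r)$ with $z\in\cR\cap\Lambda_{n^3}$ and $r\ge|z|+dn^2$ with probability $1-\exp\{-(a-a')\Phi\}$. Such a point ends an admissible chain, and its ball contains $\Lambda_{n^2}$. By Lemma \ref{lem:thick} it exists with probability at least $1-Cn^{-c}$. Finally, by Markov's inequality, $\Lambda_{n^3}$ contains more than $n^{4d}$ centres with probability at most $Cn^{-d}$.
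\end{proof}

\section{Upper and lower bound on passage times}\label{s:proof}
The statements on $a_c$ in Theorem \ref{thm:main} are Lemma \ref{lem:ac}. We prove the remaining parts, starting with the lower bound. Since $\Pv(\eta(0)\ge1)>0$, almost sure lower bounds on $T$ may be proved without the conditioning.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $a\in(a_+,a_c)$ and the coupling of Lemma \ref{lem:couple}(i). Suppose that $T(y)<t_0$ for infinitely many $y$. The finite sequences of distinct sites that start at $0$ and have total time less than $t_0$ then form an infinite tree. This tree is locally finite, because the particles of a site make finitely many jumps by time $t_0$. By K\H onig's lemma there are distinct sites $x_0,x_1,\dots$ with $\sum_i\sigma(x_i,x_{i+1})\le t_0$.

For all large $i$ we have $\sigma(x_i,x_{i+1})\le t$. Then $1\le|x_{i+1}-x_i|\le Z_t(x_i)$, and so $M(x_i)\ge|x_{i+1}-x_i|+d$. The points of largest radius in the cells of these sites form an infinite chain of $\Pi_a$. As $a<a_c$, this has probability zero.
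\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $a\in(a_c,a_-)$, take $\ve$ and $s_0$ from Lemma \ref{lem:couple}(ii), and let $\gamma>0$.

\emph{The layers.} Choose $\delta\in(0,1)$ with $\ve(1-\delta)/\delta\ge4d+1$. For $n>1$ and $s\ge s_0$ define
\[
n_k:=n^{(1+\delta)^k},\qquad \hat s_k:=s\,(n_k/n)^{(1-\delta)/\delta},\qquad R_k:=\hat s_kn_k,\qquad k\ge0.
\]
Then $R_{k+1}=\hat s_kn_k^2$. Let $G$ be the event that, for every $k$, the chain of Proposition \ref{prop:layer} exists with parameters $n_k$ and $\hat s_k$. Fix $n$ so large that $\Pv(G^c)\le\sum_kn_k^{-c}\le\gamma$ and $\sum_kn/n_k\le2$. This choice does not depend on $s$.

Suppose that $G$ holds and that all points of radius at least $s$ satisfy \eqref{eq:fast}. Following the $k$th chain, we obtain
\[
\sup_{z\in\Lambda_{R_{k+1}}}T([z])\le\sup_{z\in\Lambda_{R_k}}T([z])+n_k^{4d}\hat s_k^{-\ve}.
\]
By the choice of $\delta$, the last term is at most $n^{4d}s^{-\ve}\,n/n_k$. Summing over $k$ gives
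\begin{equation}\label{eq:climb}
\sup_{y\in\Z^d}T(y)\le\sup_{z\in\Lambda_{ns}}T([z])+2n^{4d}s^{-\ve}.
\end{equation}
The same holds if the boxes and the event $G$ are translated by any site.

\emph{The first hub.} List the sites in the order in which they are visited. That is, $x_1:=0$, and $x_{j+1}$ minimises $\min_{i\le j}\{T(x_i)+\sigma(x_i,y)\}$ over $y\notin\{x_1,\dots,x_j\}$, with ties broken by a fixed rule. The minimum equals $T(x_{j+1})$. It is finite, because a particle from the origin visits infinitely many sites. Also $T(x_j)\le T_\infty$ for all $j$.

The site $x_{j+1}$ is determined by the marks of $x_1,\dots,x_j$. Given these marks, all other marks are still i.i.d.\ with the unconditioned law. In particular $Y_\ve(x_2),Y_\ve(x_3),\dots$ are i.i.d. Fix $H\ge s_0$ with
\[
aH^{-d}\le\gamma\qquad\text{and}\qquad(2n^{4d}+1)H^{-\ve}\le\gamma.
\]
Let $J$ be the first $j\ge2$ with $Y_\ve(x_j)\ge2dnHj^{1/d}$. By the last statement of Lemma \ref{lem:couple} and the second Borel--Cantelli lemma, $J<\infty$ almost surely. Put $s:=HJ^{1/d}$. Since $Y_\ve(x_J)\ge2dns$,
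\begin{equation}\label{eq:hub}
T([z])\le T(x_J)+s^{-\ve}\qquad\text{for all }z\in x_J+\Lambda_{ns}.
\end{equation}

Condition on $J$ and on the marks of $x_1,\dots,x_J$. Apply the coupling of Lemma \ref{lem:couple}(ii) in the cells of all other sites, and fill the cells of $x_1,\dots,x_J$ with independent Poisson points. Conditionally, this gives a copy of $\Pi_a$. The $J$ exceptional cells contain a point of radius at least $s$ with probability at most $aJs^{-d}\le\gamma$. If they do not, then all points of radius at least $s$ satisfy \eqref{eq:fast}. Combining \eqref{eq:climb}, translated by $x_J$, with \eqref{eq:hub} gives
\[
\Pv\Big(\sup_yT(y)\le T(x_J)+\gamma\Big)\ge1-2\gamma.
\]
Recall that $T(x_J)$ is finite and at most $T_\infty$. Letting $\gamma\downarrow0$, we find that almost surely $\sup_yT(y)$ is finite and at most $T_\infty$. The inequality $T_\infty\le\sup_yT(y)$ is trivial.
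\end{proof}

\subsection{The frog model on the line}
In this section we prove Theorem \ref{thm:line}. We collect some properties of the function $w$ in \eqref{eq:w}. It is increasing, its derivative $w'$ is eventually decreasing, and $\log\log r=o(w(r))$. The quantity $rw'(r)$ tends to $\sqrt a$ if $\beta=1$ and to $0$ otherwise. In particular $w(4r)-w(r)$ is bounded. Since $w(r)w'(r)=a(\log r)^\beta/r$, for each fixed $\lambda>0$ we have
\begin{equation}\label{eq:tail}
\Pv\big(\log\eta>\lambda rw(r)\big)\sim w'(r)/\lambda.
\end{equation}

Our time limit for a step of length $r$ is
\[
h_\lambda(r):=r\e^{-\lambda w(r)}.
\]
We only use $\lambda$ so close to $1$ that $\lambda\lim rw'(r)<1$. Then $h_\lambda'(r)\ge c\,\e^{-\lambda w(r)}$ for large $r$. Therefore
\begin{equation}\label{eq:h}
h_\lambda(r)\ge cr^c,\qquad h_\lambda(r)\le Ch_\lambda(r')\ \text{ for }1\le r\le r',\qquad\sum_{r\le n}\e^{-\lambda w(r)}\le Ch_\lambda(n).
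\end{equation}
The walks move by unit steps, so $T$ is non-decreasing on $\{0,1,2,\dots\}$. It is finite by recurrence. Hence it suffices to prove both bounds along $n=2^k$.

\begin{proof}[Proof of Theorem \ref{thm:line}, lower bound]
Fix $\lambda>1$ close to $1$, and let $c_0\in(0,1]$. Let $V(x)$ be the supremum of the integers $r\ge1$ such that some particle from $x$ makes $r$ jumps by time $c_0h_\lambda(r)$. Put $V(x):=0$ if there is no such $r$. Then
\begin{equation}\label{eq:slow}
|y-x|>V(x)\quad\Longrightarrow\quad\sigma(x,y)\ge c_0h_\lambda(|y-x|).
\end{equation}
By \eqref{eq:rw-up},
\[
\Pv(V(0)\ge r\mid\eta(0))\le c_0\,\eta(0)\sum_{l\ge r}\e^{-l(\lambda w(l)-1)}.
\]
Take $\lambda'\in(1,\lambda)$. If $\log\eta(0)\le\lambda'rw(r)$ and $r$ is large, the right-hand side is at most $\e^{-r}$. With \eqref{eq:tail}, this gives $\Pv(V(0)\ge r)\le w'(r)$ for all $r$ above some $r_0$. The same estimate with $r=1$ shows that $\Pv(V(0)\ge1)\le1/2$ when $c_0$ is small.

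Increasing $V$ preserves \eqref{eq:slow}. After enlarging $r_0$, we may thus assume that the $V(x)$ are i.i.d.\ and that $q_r:=\Pv(V(0)\ge r)$ equals $1/2$ for $1\le r<r_0$ and $w'(r)$ for $r\ge r_0$. Then $q_r\le C/r$ and $\prod_{r\le l}(1-q_r)\asymp\e^{-w(l)}$.

\emph{Barriers at one scale.} For a large power of two $m$, define
\[
\cB^+:=\{u\in[m,2m)\cap\Z:\ x+V(x)\le u\text{ for all sites }x\in[m/2,u]\},
\]
\[
\cE^+:=\sum_{u,u'\in\cB^+}\frac1{h_\lambda(|u-u'|+1)}.
\]
Define $\cB^-$ and $\cE^-$ by reflection. For $u<u'$ in $[m,2m)$, independence gives
\[
\Pv(u\in\cB^+)\asymp\e^{-w(m)},\qquad\Pv(u,u'\in\cB^+)\le C\e^{-w(m)-w(u'-u)}.
\]
With \eqref{eq:h} we obtain $\Ev|\cB^+|\asymp h_1(m)$ and $\Ev[|\cB^+|^2]\le Ch_1(m)^2$, as well as
\[
\Ev[\cE^+]\le Ch_1(m)\sum_{l\le m}\frac{\e^{(\lambda-1)w(l)}}{l}\le Ch_1(m)\e^{(\lambda-1)w(m)}\log m.
\]
For $K\ge4$, let $G_m$ be the event that
\begin{enumerate}
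\item[(a)] $V(x)\le m/2$ for all $x$ with $m/K<|x|\le2m$;
\item[(b)] $|\cB^+|$ and $|\cB^-|$ are at least $c_1h_1(m)$;
\item[(c)] $\cE^+$ and $\cE^-$ are at most $C_1h_1(m)\e^{(\lambda-1)w(m)}\log m$.
\end{enumerate}
The event in (a) has probability at least $c$, because $q_r\le C/r$. For small $c_1$ the same is true for each of the two events in (b), by the Paley--Zygmund inequality. These three events are decreasing in $V$, so Harris' inequality applies. Taking $C_1$ large and using Markov's inequality for (c), we get $\Pv(G_m)\ge c$, uniformly in $m$ and $K$. Note that $G_m$ depends only on the sites with $m/K<|x|\le2m$.

Let $A'_m$ be the event that $V(x)>m/2$ for some $|x|\le m/K$. For $m\ge K$ we have $\Pv(A'_m)\le C/K$.

Suppose that $G_m$ holds and $A'_m$ does not. Consider any sequence of sites from $0$ up to its first exit from $(-2m,2m)$, say to the right. Each $u\in\cB^+$ is crossed by a step from a site $x\in(-2m,u]$ to a site $y>u$. Here $x+V(x)\le u$. For $x\ge m/2$ this is the definition of $\cB^+$, and for $x<m/2$ it follows from $V(x)\le m/2$. So \eqref{eq:slow} applies to this step.

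Assign each $u\in\cB^+$ to one step that crosses it. Suppose that the $i$th step used in this way has length $r_i$ and receives $b_i$ sites. Any two of these sites satisfy $|u-u'|+1\le r_i$. By \eqref{eq:h}, $\sum_ib_i^2/h_\lambda(r_i)\le C\cE^+$. By the Cauchy--Schwarz inequality, the total time of the sequence is at least
\begin{equation}\label{eq:cross}
c_0\sum_ih_\lambda(r_i)\ge\frac{c\,|\cB^+|^2}{\cE^+}\ge\frac{c\,h_\lambda(m)}{\log m}.
\end{equation}
The same bound holds for an exit to the left. So it bounds $T(n)$ from below for every $n\ge2m$.

\emph{Many scales.} Let $n=2^k$ and $J:=\lfloor w(n)^{1/4}\rfloor$, and let $K$ be the smallest power of two above $\exp\{w(n)^{1/2}\}$. For $0\le j<J$ put $m_j:=\frac n2(2K)^{-j}$, so that $\log(n/m_j)=o(w(n))$. The events $G_{m_j}$ depend on disjoint sets of sites. Except with probability $(1-c)^J+CJ/K$, there is therefore a $j$ for which $G_{m_j}$ holds and $A'_{m_j}$ does not. This error is summable in $k$. By \eqref{eq:cross} and the Borel--Cantelli lemma, almost surely
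\[
T(n)\ge n\exp\{-(\lambda+o(1))w(n)\}.
\]
It remains to let $\lambda\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}, upper bound]
Fix $\lambda<1$ close to $1$. Let $U(x)$ be the supremum of the integers $r\ge0$ such that $\sigma(x,x+l)\le h_\lambda(l)$ for all $1\le l\le r$. By \eqref{eq:rw-low} and $h_\lambda(l)\le l$, a single walk meets the requirement for a given $l\le r$ with probability at least $\exp\{-r(\lambda w(r)+2)\}$.

Take $\lambda'\in(\lambda,1)$. If $\log\eta(x)>\lambda'rw(r)$ and $r$ is large, then $U(x)\ge r$ except with probability $r\exp\{-\e^r\}$. By \eqref{eq:tail}, $\Pv(U(x)\ge r)\ge w'(r)$ for large $r$. The conditioning at the origin only increases this probability. By independence, for all integers $R,v\ge1$,
\begin{equation}\label{eq:uncovered}
\Pv\big(U(v-r)<r\text{ for all }R\le r\le v\big)\le C\e^{-(w(v)-w(R))}.
\end{equation}

Let $n=2^k$. For $u\in\{1,\dots,n\}$ put $\Delta_u:=T(u)-T(u-1)\ge0$. Let $D(u)$ be the largest $r\in\{1,\dots,u\}$ with $U(u-r)\ge r$, and $0$ if there is none. We bound the increments $\Delta_u$ layer by layer, according to the size of $D(u)$.

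\emph{Covered edges.} For $0\le j\le k$, split $\{1,\dots,n\}$ into blocks of $2^j$ consecutive integers. Call a block \emph{active} if it contains some $u$ with $2^j\le D(u)<2^{j+1}$, and let $u^\star$ be the largest such $u$. Since $D(u^\star)\ge2^j$, the sum of $\Delta_u$ over all such $u$ in the block is at most
\[
T(u^\star)-T(u^\star-D(u^\star))\le h_\lambda(D(u^\star))\le2h_\lambda(2^j).
\]
Let $v$ be the right end of the block. If the block is active, then $U(v-r)<r$ for all $2^{j+2}\le r\le v$, since otherwise $D(u^\star)\ge2^{j+1}$. By \eqref{eq:uncovered} and $v\ge2^j$, the block is active with probability at most $C\e^{-\lambda(w(v)-w(2^j))}$. Its expected contribution is therefore at most
\[
C2^j\e^{-\lambda w(v)}\le C\sum_{u\text{ in the block}}\e^{-\lambda w(u)}.
\]
Summing over the blocks and over $j$, and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:covered}
\Ev\Big[\sum_{u\le n:\,D(u)\ge1}\Delta_u\Big]\le Ch_\lambda(n)\log n.
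\end{equation}

\emph{Uncovered edges.} By \eqref{eq:uncovered} with $R=1$, the expected number of $u\le n$ with $D(u)=0$ is at most $Ch_\lambda(n)$. Let $\ell:=\lceil\log^2n\rceil$ and $u>\ell$. Each of the sites $u-\ell,\dots,u-1$ has, independently and with probability at least $c$, a particle that hits $u$ by time $\ell^2$. If one of them does, then $\Delta_u\le\ell^2$. So $\Delta_u\le\ell^2$ for all $\ell<u\le n$, except with probability $n(1-c)^\ell$. For the initial segment we use one particle from the origin. The hitting time of $\ell$ exceeds $t$ with probability at most $C\ell/\sqrt t$. By \eqref{eq:h}, $\Pv(T(\ell)>h_\lambda(n))\le n^{-c}$ for large $n$.

Combining these bounds with \eqref{eq:covered} and Markov's inequality gives
\[
\Pv\big(T(n)>h_\lambda(n)\e^{(1-\lambda)w(n)}\big)\le C(\log n)^4\e^{-(1-\lambda)w(n)}+Cn^{-c}.
\]
This is summable along $n=2^k$. So almost surely $T(n)\le n\exp\{-(2\lambda-1)w(n)\}$ for all large $k$. Letting $\lambda\uparrow1$ completes the proof.
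\end{proof}

\end{document}
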